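# Channel assignment in time $\ell^{(1/4+o(1))n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve channel assignment with $n$ vertices and weights at most $\ell$ deterministically in time $O^*((C\ell^{1/4}\log^9\ell)^n)$, for an absolute constant $C$. This halves the exponent of $\ell$ in the best previous bound, $O^*((2\sqrt{\ell+1})^n)$. Simpler algorithms improve the previous bounds for every $\ell\ge2$. We also show that, under the Exponential Time Hypothesis, time $\ell^{\Omega(n)}$ is necessary even for fixed $\ell$.

## 1. Introduction

An instance of *$\ell$-bounded channel assignment* consists of a vertex set $V=[n]=\{1,\dots,n\}$ and symmetric weights $w(u,v)\in\{0,\dots,\ell\}$ on pairs of distinct vertices. An assignment $c:V\to[s]$ is *proper* if $|c(u)-c(v)|\ge w(u,v)$ for all $u\ne v$. The task is to find a proper assignment with the least *span* $s$. The optimum is at most $n\ell$. We write $P(s)$ for the number of proper assignments $V\to[s]$.

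The notation $O^*$ hides factors polynomial in $n$, $\ell$ and $s$. Logarithms are binary. For a statement $\alpha$, the bracket $[\alpha]$ is $1$ if $\alpha$ holds and $0$ otherwise.

### Previous results

McDiarmid [11] gave an $O^*((2\ell+1)^n)$ algorithm. Král' [9] improved this to $O^*((\ell+2)^n)$, and Cygan and Kowalik [3] to $O^*((\ell+1)^n)$. Kowalik and Socała [8] then obtained $O^*((2\sqrt{\ell+1})^n)$ by meeting in the middle. All these bounds also hold for counting. To our knowledge, the best base known for general instances with $\ell\ge2$ is therefore
$$\min\{\ell+1,\ 2\sqrt{\ell+1}\}.$$
Better bounds are known in special cases [6, 7], notably $O^*(2.6488^n)$ for $L(2,1)$-labelling.

Socała [12] proved that the Exponential Time Hypothesis (ETH) excludes time $2^{o(n\log n)}$ for unbounded weights. His reduction uses exponentially large weights, so in terms of $\ell$ it excludes only $2^{n\cdot o(\log\log\ell)}$.

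### New results

**Theorem 1.** There are an absolute constant $C$ and a deterministic algorithm that, given $\ell\ge2$ and an $\ell$-bounded instance, finds an optimal assignment in time
$$O^*\big((C\,\ell^{1/4}\log^9\ell)^n\big).$$
For fixed $\ell$, the number $P(s)$ can be computed in time $(C\ell^{1/4}\log^9\ell)^n(ns)^{O_\ell(1)}$.

Because of the logarithmic factor, Theorem 1 is an improvement only for very large $\ell$. The next theorem gives a strict improvement for every $\ell\ge2$.

**Theorem 2.** One can find an optimal assignment, and compute $P(s)$, deterministically in time $O^*((\sqrt\ell+\sqrt{\ell+1})^n)$. For $\ell=2$, time $O^*(2.923^n)$ suffices.

| $\ell$ | 2 | 3 | 4 | 5 | $\ell\to\infty$ |
|---|---|---|---|---|---|
| previous base | 3 | 4 | 4.473 | 4.899 | $\ell^{1/2+o(1)}$ |
| new base | 2.923 | 3.733 | 4.237 | 4.686 | $\ell^{1/4+o(1)}$ |

Like the earlier algorithms, ours use exponential space. Under ETH, the exponent $1/4$ cannot be replaced by $o(1)$.

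**Theorem 3.** Assuming ETH, there is $\delta>0$ such that, for every fixed $\ell\ge2$, $\ell$-bounded channel assignment has no $O^*(\ell^{\delta n})$-time algorithm.

Thus the optimal base is $\ell^{\Theta(1)}$ under ETH.

### Idea of the main algorithm

We sort an unknown solution by channel and guess its division into $\operatorname{polylog}\ell$ blocks. Between blocks, all constraints become linear inequalities. We can then process the blocks in any order. Placing vertices out of their natural order after guessing coarse positions is familiar from algorithms for bandwidth; see [4].

At each binary scale, the nearly tight inequalities form a graph. We show that, apart from $O(\log\log\ell)$ bits per vertex, a dynamic program needs only one bit for each component that contains both processed and unprocessed vertices. In a random order, a component with $b$ vertices has this property at a given time with probability at most $1-2^{1-b}\le b/4$. Summing over the scales gives about $\frac14n\log\ell$ bits.

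## 2. A sweep over the channels

The following refinement of [8] proves the first part of Theorem 2. It is also a subroutine for Theorem 1.

**Lemma 4.** Given lists $\Lambda(v)\subseteq[s]$, one can count the proper assignments with $c(v)\in\Lambda(v)$ for all $v$, and find one if it exists, in time $O^*((\sqrt\ell+\sqrt{\ell+1})^n)$.

*Proof.* Go through the pairs $(t,i)\in[s]\times[n]$ lexicographically, deciding whether $c(i)=t$. After step $(t,i)$, the *state* of a partial assignment $c$ with domain $X$ is $(X,g)$, where
$$g(v)=\max\big(\{t+[v\le i]\}\cup\{c(u)+w(u,v):u\in X\}\big)\qquad(v\notin X).$$
Initially $X=\emptyset$ and $g\equiv1$.

At step $(t,i)$, vertex $i$ may receive $t$ exactly when $i\notin X$, $t\in\Lambda(i)$ and $g(i)=t$. The old state and the decision determine the new state. We keep a dictionary of reachable states, with the number of partial assignments leading to each and one representative.

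Fix $(t,i)$ and $X$. We bound the number of possible functions $g$ in two ways.

- Each $g(v)$ lies between $t+[v\le i]$ and $t+\ell$. This gives the bound $\prod_{v\notin X}(\ell+1-[v\le i])$.
- The function $g$ is determined by the numbers $\max\{c(u),t-\ell\}$ for $u\in X$, and $c(u)\le t-1+[u\le i]$. This gives the bound $\prod_{u\in X}(\ell+[u\le i])$.

Take the geometric mean and sum over $X$. The number of reachable states is at most
$$\prod_{v\in V}\Big(\sqrt{\ell+[v\le i]}+\sqrt{\ell+1-[v\le i]}\Big)=(\sqrt\ell+\sqrt{\ell+1})^n.\qquad\square$$

## 3. Proof of Theorem 1

Let $L$ be the least positive integer with $2^L\ge2\ell L^3$. Then $2\le L=O(\log\ell)$, and minimality gives $2^L<4\ell L^3$. Put
$$k=L^3,\qquad \Omega=\{0,\dots,2^L-1\},\qquad f=nL/4+3n.$$

Suppose first that $n<L^4$. Try all $n!\le L^{4n}$ orders $v_1,\dots,v_n$ of the vertices, setting $c(v_1)=1$ and $c(v_j)=\max_{i<j}(c(v_i)+w(v_i,v_j))$. The sorted order of an optimal assignment yields an optimal assignment. For counting with fixed $\ell$, enumerate all $s^n=s^{O_\ell(1)}$ assignments.

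From now on, $n\ge L^4$ and $s$ is given. To optimize, we try every $s\le n\ell$.

### 3.1 Reduction to inequalities between blocks

Fix sizes $n_1,\dots,n_k\in\{\lfloor n/k\rfloor,\lceil n/k\rceil\}$ with sum $n$. Note that $1\le n_i\le2n/k$.

Given an assignment $c$, sort the pairs $(c(v),v)$ lexicographically and cut the sequence into parts of these sizes. The *frame* of $c$ consists of the resulting vertex *blocks* $B_1,\dots,B_k$ and the last pair $(s_i,v_i)$ of each part.

We enumerate all candidate frames, that is, ordered partitions with the given sizes together with increasing pairs $(s_i,v_i)\in[s]\times B_i$. There are at most $k^n(ns)^k$ of them. Fix one, and write $u\prec v$ if $u\in B_i$ and $v\in B_j$ with $i<j$.

An assignment has this frame exactly when it respects the following lists. Set $\Lambda(v_i)=\{s_i\}$. For every other $v\in B_i$, set
$$\Lambda(v)=\{a\in[s]:(s_{i-1},v_{i-1})<(a,v)<(s_i,v_i)\},\qquad\text{where }(s_0,v_0)=(0,0).$$

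Next we compress the channels. For $a\in[s]$, let $\phi(a)$ be the number of integers $z\in[1,a)$ that lie in $[s_i-\ell,s_i+\ell)$ for some $1\le i<k$. Since $2\ell(k-1)<2^L$, we have $\phi(a)\in\Omega$. If $a\le s_i\le b$ for some $1\le i<k$, then
$$\min\{b-a,\ell\}\le\phi(b)-\phi(a)\le b-a.$$
Let $c$ have our frame and put $x=\phi\circ c$. It follows that the constraints between different blocks are equivalent to
$$x(v)-x(u)\ge w(u,v)\qquad\text{for all }u\prec v.\tag{1}$$
Call any vector $x\in\Omega^V$ satisfying (1) *feasible*.

For $y\in\Omega^{B_i}$, define its *multiplicity* $M_i(y)$ as the number of proper, list-respecting assignments $c$ of $B_i$ with $\phi\circ c=y$. There are $2^{Ln_i}$ vectors $y$. Lemma 4, with lists $\Lambda(v)\cap\phi^{-1}(y(v))$, computes each multiplicity in time $O^*(2^{Ln_i})$. Since $2Ln_i\le n$, all multiplicities are found in time $O^*(2^n)$.

The number of proper assignments with our frame is the sum of
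$$M(x)=\prod_{i=1}^kM_i(x|_{B_i})$$
over all feasible $x$. From a feasible $x$ with $M(x)>0$, Lemma 4 recovers an assignment.

### 3.2 Nearly tight inequalities

A *cell of level $t$*, for $0\le t\le L$, is a subset of $\Omega$ of the form $\{j2^t,\dots,(j+1)2^t-1\}$. Let $D_t(a)$ be the level-$t$ cell containing $a$.

For $u\prec v$, a position $a$ of $u$ and a position $b$ of $v$ are *compatible* if $b-a\ge w(u,v)$. The *level* $\lambda$ of a compatible pair is the largest $t$ such that every point of $D_t(a)$ is compatible with every point of $D_t(b)$. We have $0\le\lambda<L$, because the positions $a=2^L-1$ and $b=0$ are incompatible. The cells of level $\lambda+1$ contain an incompatible pair, so
$$0\le b-a-w(u,v)<2^{\lambda+2}.\tag{2}$$

Let $x$ be feasible. For $u,v$ in different blocks, let $\lambda(uv)$ be the level of their positions under $x$. For $0\le t<L$, let $G_t$ be the graph on $V$ whose edges are the pairs in different blocks with $\lambda(uv)\le t$. These graphs increase with $t$. The graph $G_{L-1}$ is complete multipartite, and hence connected.

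A set $X\subseteq V$ *splits* a component if that component meets both $X$ and $V\setminus X$. Define
$$F_x(X)=\sum_{t=0}^{L-1}\#\{\text{components of }G_t\text{ split by }X\}.$$
An order of the blocks is *good for $x$* if $F_x(X)\le f$ whenever $X$ is the union of an initial segment of the order.

**Lemma 5.** Every feasible $x$ has a good order.

*Proof.* Each vertex lies in one component of each $G_t$, so
$$|F_x(X)-F_x(X')|\le L\,|X\triangle X'|.\tag{3}$$
Give the blocks independent uniform labels from $[L]$. Let $Y_j$ be the union of the blocks with label at most $j$, and put $p=j/L$. A component $H$ meeting $b$ blocks is split by $Y_j$ with probability
$$1-p^b-(1-p)^b\le1-2^{1-b}\le b/4\le|H|/4.$$
The middle inequality is checked directly for $b\le3$ and is trivial for $b\ge4$. Hence $\mathbb E F_x(Y_j)\le nL/4$.

We use the bounded differences inequality [10]: if $Z$ is a function of independent variables, and changing the $i$th variable changes $Z$ by at most $d_i$, then
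$$\Pr[Z\ge\mathbb EZ+a]\le\exp\Big(-2a^2\Big/\sum_i d_i^2\Big).$$
Apply it to the $2L$ variables $F_x(Y_j)$ and $L|Y_j\setminus Y_{j-1}|$, for $j\in[L]$. The latter have mean $n$. By (3), we may take $d_i=Ln_i$ for all of them, and
$$\sum_i d_i^2\le L^2\cdot\frac{2n}{k}\cdot n=\frac{2n^2}{L}.$$
Each variable therefore exceeds its mean by $n$ or more with probability at most $e^{-L}$. As $2Le^{-L}<1$, there is a labelling for which none does.

Sort the blocks by these labels. The union $X$ of any initial segment satisfies $Y_{j-1}\subseteq X\subseteq Y_j$ for some $j$. By (3),
$$F_x(X)\le F_x(Y_j)+L|Y_j\setminus Y_{j-1}|\le nL/4+n+2n=f.\qquad\square$$

### 3.3 A small catalogue of states

For feasible $x$ and $\emptyset\ne X\subsetneq V$, let $\tau_X(v)$ be the least $t$ such that $X$ splits the component of $v$ in $G_t$. It exists because $G_{L-1}$ is connected.

**Lemma 6.** Given the instance and the frame, one can construct a set $\mathcal C$ of at most $2^f(64L^4)^n$ tuples of cells, in time $O^*(2^f(64L^4)^n)$, with the following property. If $x$ is feasible, $\emptyset\ne X\subsetneq V$, $F_x(X)\le f$, and $\tau_X(v)\le h(v)<L$ for all $v$, then
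$$\big(D_{h(v)}(x(v))\big)_{v\in V}\in\mathcal C.$$

*Proof.* We give each such tuple a short description that can be decoded without knowing $x$. The set $\mathcal C$ is obtained by decoding all descriptions. Write $\tau=\tau_X$ and $K(v)=D_{\tau(v)}(x(v))$.

*A spanning tree.* Take a minimum spanning tree of $G_{L-1}$ with respect to the levels $\lambda$, and root it. For a vertex $v$ with parent $p$, put
$$e(v)=\max\{0,\lambda(vp)-\tau(v)\}.$$
Put $e=0$ at the root. We claim that
$$\sum_v e(v)\le F_x(X)\le f.\tag{4}$$
The sum counts the pairs $(v,t)$ with $\tau(v)\le t<\lambda(vp)$. For each such pair, the component of $v$ in $G_t$ is split by $X$. By minimality of the tree, its edges of level at most $t$ form a spanning tree of each component of $G_t$. Each component therefore has at most one vertex whose parent edge has level greater than $t$. This proves (4).

*Seeds and labels.* Some residue class of depths modulo $L$ contains at most $n/L$ vertices. Call these vertices and the root *seeds*. There are at most $2n/L$ seeds. Let $r(v)<L$ be the distance from $v$ to the first seed on its path to the root, so that the seeds are the vertices with $r(v)=0$.

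For each vertex, the description records the four numbers $\tau(v),e(v),r(v),h(v)\in\{0,\dots,L-1\}$. It also records one bit saying whether the parent precedes or follows $v$ in $\prec$. It does not record which vertex the parent is. There are at most $(2L^4)^n$ choices of these labels.

For each seed, the description records $K(v)$ in full. This gives at most $(2^L)^{2n/L}=4^n$ choices.

*The other vertices.* We decode the remaining cells $K(v)$ in order of increasing $r(v)$. Let $v$ be a non-seed with parent $p$, so that $r(p)=r(v)-1$. Put
$$\mu=\tau(v)+e(v)=\max\{\tau(v),\lambda(vp)\}.$$
In $G_\mu$, the vertices $p$ and $v$ lie in the same split component. Hence $\tau(p)\le\mu$.

If $p\prec v$, the decoder computes
$$z=\max\{\min K(u)+w(u,v):u\prec v,\ r(u)<r(v)\}.$$
Feasibility gives $z\le x(v)$. The parent takes part in this maximum, so (2) gives
$$x(v)-z\le\big(x(v)-x(p)-w(p,v)\big)+\big(x(p)-\min K(p)\big)<2^{\mu+2}+2^\mu.$$
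If $v\prec p$, the decoder instead computes
$$z=\min\{\max K(u)-w(u,v):v\prec u,\ r(u)<r(v)\},$$
and symmetrically $0\le z-x(v)<5\cdot2^\mu$.

In both cases the decoder knows an interval of $5\cdot2^\mu$ integers containing $x(v)$. This interval meets at most $5\cdot2^{e(v)}+1\le2^{e(v)+3}$ cells of level $\tau(v)$. The description records which of them is $K(v)$. By (4), this gives at most $2^f8^n$ choices in total.

Finally, $K(v)$ and $h(v)$ determine $D_{h(v)}(x(v))$.

To construct $\mathcal C$, enumerate all labels with $\sum_v e(v)\le f$ and at most $2n/L$ seeds, together with all choices of the remaining data. Discard descriptions for which decoding is undefined. There are at most $(2L^4)^n\cdot4^n\cdot2^f8^n=2^f(64L^4)^n$ descriptions, and each is decoded in polynomial time. $\square$

### 3.4 The dynamic program

Fix an order $A_1,\dots,A_k$ of the blocks, and put $X_j=A_1\cup\dots\cup A_j$. The relation $\prec$ still refers to the frame.

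A *run* maintains a cell $J(v)$ for each unprocessed vertex $v$. Initially $J(v)=\Omega$. Step $j$ has two parts.

1. Choose a position $y(u)\in J(u)$ for each $u\in A_j$.
2. For each $v\notin X_j$, call a position $a\in J(v)$ *allowed* if it is compatible with all the positions just chosen. For an allowed $a$, let $t(a)$ be the minimum of the level of $J(v)$ and the levels of these compatible pairs. The cells $D_{t(a)}(a)$ are the *pieces* of $J(v)$. Replace $J(v)$ by one of its pieces. If there is none, the run stops without completing.

**Lemma 7.** The pieces partition the allowed positions of $v$, and there are at most $5L$ pieces.

*Proof.* Let $a$ be allowed, let $t=t(a)$, and let $a'\in D_t(a)$. By the definition of $t(a)$, the position $a'$ lies in $J(v)$ and is allowed. The points $a$ and $a'$ have the same cells at every level from $t$ upwards. The level of $a$ with each $y(u)$ is at least $t$, so it equals the level of $a'$ with $y(u)$. Thus $t(a')=t$, and $a'$ defines the same piece as $a$. This proves the partition claim.

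If $J(v)$ is itself a piece, it is the only one. Otherwise, each $t(a)$ is the level of $a$ with some $y(u)$. Suppose that $A_j$ precedes $v$ in $\prec$; the other case is symmetric. Put $\theta=\max_{u\in A_j}(y(u)+w(u,v))$. By (2), $0\le a-\theta<2^{t(a)+2}$. So there are at most five pieces of each level $t<L$. $\square$

Cells only shrink, so the positions chosen in a complete run form a feasible vector. Conversely, Lemma 7 shows that each feasible $x$ arises from exactly one run, which always takes the piece containing $x(v)$. After step $j$ of that run, for $1\le j<k$ and $v\notin X_j$, we have
$$J(v)=D_{\rho_j(v)}(x(v)),\qquad\text{where }\ \rho_j(v)=\min_{u\in X_j}\lambda(uv).\tag{5}$$
An edge from $v$ to $X_j$ makes the component of $v$ split. Hence $\tau_{X_j}(v)\le\rho_j(v)<L$.

**Algorithm.** For every frame and every order of its blocks, generate runs step by step, using only vectors $y$ of positive multiplicity. Merge runs with the same tuple $J$, keeping one representative. After each step $j<k$, discard every tuple that is not the restriction of a member of $\mathcal C$ to $V\setminus X_j$. Accept if some run completes.

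**Correctness.** The possible continuations of a run depend only on $J$, so merging is harmless. A complete run gives a feasible $x$ with $M(x)>0$, and hence a proper assignment. Conversely, a proper assignment gives such an $x$ for its own frame. By Lemma 5, some order is good for $x$. By (5) and Lemma 6, no state on the run of $x$ in that order is discarded.

**Running time.** Each state has at most $2^n(5L)^n$ one-step continuations. Up to polynomial factors, the total time is
$$k^n(ns)^k\cdot k!\cdot2^f(64L^4)^n\cdot(10L)^n.\tag{6}$$
Since $n\ge L^4$, we have $k\le n^{3/4}$ and $\ell^k\le2^{Lk}\le2^n$. For $s\le n\ell$, this gives $(ns)^kk!\le n^{3k}\ell^k=2^{O(n)}$, with an absolute constant. Moreover,
$$k^n=L^{3n}\qquad\text{and}\qquad2^f\le8^n(4\ell L^3)^{n/4}.$$
So (6) is $\big(O(\ell^{1/4}L^{35/4})\big)^n$. This proves the first statement of Theorem 1.

### 3.5 Counting

A feasible vector may have several good orders, and we must count it only once. Define its *profile* as the list of values $F_x(X)$ over all $2^k$ unions $X$ of blocks. There are at most $(nL+1)^{2^k}=n^{O_\ell(1)}$ possible profiles. The profile determines which orders are good, so we make the dynamic program compute it.

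On the run of $x$, extend the state after step $j$ by:

- the cells $K_j(u)=D_{\tau_{X_j}(u)}(x(u))$ for $u\in X_j$, if $j<k$;
- the *partial profile*, which counts only components contained in $X_j$.

We claim that the new extended state can be computed from the old one and the choices made in step $j$. For each $t<L$, let
$$W_t=\{u\in X_{j-1}:\tau_{X_{j-1}}(u)\le t\}\ \cup\ A_j\ \cup\ \{v\notin X_j:\rho_j(v)\le t\}.$$
We know this set, and we know $D_t(x(v))$ for each $v\in W_t$. Adjacency in $G_t$ is determined by the cells of level $t+1$, so we can compute $G_t[W_t]$.

Every $G_t$-neighbour $v$ of a vertex $u\in W_t\cap X_j$ belongs to $W_t$. This is immediate if $v\notin X_{j-1}$. If $v\in X_{j-1}$, then the common component of $u$ and $v$ is split by $X_{j-1}$, either because $u\in A_j$ or because $\tau_{X_{j-1}}(u)\le t$. So again $v\in W_t$.

Consequently, a search in $G_t[W_t]$ from a vertex of $W_t\cap X_j$ either reaches $V\setminus X_j$ or finds that vertex's entire $G_t$-component. The components of the vertices in $X_j\setminus W_t$ lie inside $X_{j-1}$. We therefore learn $\tau_{X_j}$ and $K_j$ on $X_j$ when $j<k$. We also learn all components that lie in $X_j$ and meet $A_j$. These are exactly the components to add to the partial profile, which proves the claim.

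Apply this update rule to all runs. Weight each run by the product of the multiplicities of its chosen vectors, and add weights when merging equal extended states. For $j<k$, discard a state unless $(K_j,J)\in\mathcal C$. What the rule computes on a run with no completion does not affect the result. In every case, step $j$ increases each profile entry by at most $L|A_j|$, so the entries remain at most $nL$.

If an order is good for a profile, then every feasible vector with that profile survives. The program for this order thus returns the sum of $M(x)$ over exactly those vectors. For each profile having a good order, take the result from its first good order. By Lemma 5, summing over profiles and frames gives $P(s)$. The running time is (6) multiplied by $(ns)^{O_\ell(1)}$. This completes the proof of Theorem 1. $\square$

## 4. The case $\ell=2$

We now finish the proof of Theorem 2. Let $G$ be the graph of pairs with positive weight. Take a maximal matching in $G$, and let $\nu$ be its number of edges. We give two algorithms. The first combines the zeta transform, as used in [3], with meeting in the middle [8] and the saving from matched pairs used in [7].

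**Large matching.** Let $\Gamma(J)$ be the set of vertices joined to a vertex of $J$ by an edge of weight $2$. For $D\subseteq Y\subseteq V$, let $T_t(Y,D)$ count the proper assignments $Y\to[t]$ in which no vertex of $D$ receives $t$. Then $T_0(Y,D)=[Y=\emptyset]$, and
$$T_t(Y,D)=\sum_{\substack{J\subseteq Y\setminus D\\ J\text{ independent in }G}}T_{t-1}\big(Y\setminus J,\ \Gamma(J)\cap Y\big).$$
The fast zeta transform computes all subset sums of a function on $2^Y$ with $O(|Y|2^{|Y|})$ additions; see [1]. Hence all entries with $|Y|\le n/2$ and $t\le s$ can be computed in time $O^*(2^n2^{n/2})=O^*(8^{n/2})$.

Each assignment has a unique channel $t$ with at most $n/2$ vertices below it and fewer than $n/2$ above it. Reflecting the channels above $t$ gives
$$P(s)=\sum_{t=1}^s\ \sum_{(Y,J,Z)}T_{t-1}\big(Y,\Gamma(J)\cap Y\big)\;T_{s-t}\big(Z,\Gamma(J)\cap Z\big).$$
The inner sum is over ordered partitions of $V$ with $|Y|\le n/2$, $|Z|<n/2$ and $J$ independent. The two ends of a matching edge cannot both lie in $J$, so it suffices to enumerate $8^\nu3^{n-2\nu}$ partitions. This number is at least $8^{n/2}$, and the total time is $O^*(8^\nu3^{n-2\nu})$.

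**Small matching.** Let $Q$ be the set of matched vertices. The set $I=V\setminus Q$ is independent. Use rounds $t=0,\dots,s$. In round $t$, first decide for each vertex of $Q$ in turn whether it receives $t+1$ (if $t<s$). Then decide for each vertex of $I$ in turn whether it receives $t$ (if $t>0$).

For a vertex of $I$, the state records only whether it has been assigned. For a vertex of $Q$, it records one of five possibilities: unassigned, at most $t-2$, exactly $t-1$, exactly $t$, or exactly $t+1$.

This information suffices to check every decision. When a vertex of $Q$ receives $t+1$, all assigned vertices of $I$ have channels at most $t-1$ and cannot conflict with it. A vertex of $I$ has neighbours only in $Q$.

The ends of a matching edge cannot share a channel, so together they have at most $25-3=22$ states. Dynamic programming therefore computes $P(s)$ in time $O^*(22^\nu2^{n-2\nu})$.

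**Combining the two.** Use the first algorithm if $\nu\ge2n/9$, and the second otherwise. The base is at most
$$\max\{3(8/9)^{2/9},\ 2(11/2)^{2/9}\}<2.923.$$
All recurrences have nonnegative terms, so an assignment can be recovered by backtracking. $\square$

## 5. Proof of Theorem 3

We use the following standard consequence of ETH and the Sparsification Lemma [5]. There is $\gamma>0$ such that no $O(2^{\gamma N})$-time algorithm decides satisfiability of $N$-variable CNF formulas in which each clause has one to three literals and each variable occurs in at most three clauses. The occurrence bound is obtained by replacing each variable of a sparse formula by a cycle of implications between its copies.

Our reduction groups variables as in Traxler [13] and guesses multiplicities of values as in Cygan et al. [2]. It also uses Socała's device [12] of forcing two bijections to agree by one-sided inequalities.

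Fix an integer $r\ge1$, and put
$$m=64^r,\qquad q=m^2,\qquad h=\lceil19N/(q^2r)\rceil.$$
We may assume $N\ge q$. Call $1,\dots,q$ the *left sites* and $q+1,\dots,2q$ the *right sites*. The sites will be the channels.

**Step 1: distribute the formula.** Partition the variables into sets $S_x$, one for each left site $x$, each of size at most $2N/q\le qhr$.

Place the clauses at right sites so that, for every pair $(x,y)$, at most $hr$ clauses at $y$ contain a variable of $S_x$. This can be done greedily. Each $S_x$ meets at most $6N/q$ clauses, so it reaches the limit at no more than $6N/(qhr)$ right sites. A new clause is thus barred from at most $18N/(qhr)<q$ sites. Each right site receives at most $qhr$ clauses.

**Step 2: create items.** Every item has a *scope*, which is a possibly empty set of at most $3r$ variables.

- At each left site $x$, create $qh$ *local items*, numbered $1,\dots,qh$, whose scopes partition $S_x$.
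- At each right site, divide the clauses into $qh$ groups of at most $r$. Create one local item for each group, numbered in the same way. Its scope consists of the variables of the group.
- For each left site $x$ and right site $y$, create $h$ *links* with ends $x$ and $y$, numbered $1,\dots,h$. Their scopes partition the set of variables of $S_x$ that occur in clauses at $y$.

A *value* is a string in $\{0,1\}^{3r}$. When given to an item, it is read as a truth assignment to the scope, with surplus bits ignored. The formula is satisfiable if and only if the items can be given values such that:

(i) every local item at a right site satisfies its clauses;

(ii) every link agrees, on common variables, with every local item at either of its ends.

Indeed, a satisfying assignment gives such values by restriction. Conversely, the left local items define a truth assignment, and by (ii) all right local items agree with it.

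**Step 3: guess multisets.** A *local pack* consists of all local items with the same number and the same site modulo $m$. A *link pack* consists of all links with the same number, the same difference $y-x$, and the same value of $\lceil x/m\rceil$.

Each pack has at most $2m$ items, and there are at most $qhm+2qhm=3q^2h/m$ packs. For each pack, guess the multiset of the values of its items. The number of choices per pack is at most
$$(2m+1)^{8^r}\le2^{8^r(6r+2)}\le2^m.$$
So there are at most $2^{3q^2h}$ guesses in total.

**Step 4: build an instance with lists for each guess.** Elements of multisets are counted with multiplicity.

For each element of the multiset of a local pack, create one vertex carrying that value. Its list consists of the sites of the pack at which the value does not violate (i).

For each element of the multiset of a link pack, create a left and a right *twin*, both carrying that value. Their lists are the left ends and the right ends of the pack, respectively.

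The nonzero weights are as follows.

(a) Put weight $1$ between any two vertices of one local pack. Do the same for any two left twins of one link pack, and for any two of its right twins.

(b) Between a left twin and its right twin, put weight $d$, where $d=y-x$ is the difference of their pack.

(c) Consider a twin and a local vertex. The list of the twin lies among $m$ consecutive integers, and the list of the local vertex lies in one residue class modulo $m$. So the lists share at most one site. If they share a site, each of the two packs has exactly one item there. Put weight $1$ if giving these two items the values of the two vertices would violate (ii).

Suppose that the items have values satisfying (i) and (ii), with the guessed multisets. Match the elements of each multiset to items with those values, and place the vertices at the corresponding sites. This assignment is proper and respects the lists.

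Conversely, take a proper assignment that respects the lists. By (a), the vertices of a local pack occupy its sites bijectively. The same holds for the left twins and for the right twins of a link pack. The average distance between corresponding twins in that pack is therefore exactly $d$. By (b), every such distance is at least $d$, so all of them equal $d$. Each pair of twins thus occupies the two ends of one link, and every item receives exactly one value. The lists enforce (i), and (c) enforces (ii).

**Step 5: remove the lists.** Add vertices $a_1,\dots,a_{2q}$ with $w(a_i,a_j)=|i-j|$, and ask for span $2q$. Then $a_1$ and $a_{2q}$ occupy the extreme channels. After a possible reflection, $c(a_i)=i$ for every $i$. Put $w(v,a_i)=1$ whenever $i$ is missing from the list of $v$.

We have reduced the formula to at most $2^n$ instances, each with
$$n=4q^2h+2q\le76N/r+O_r(1)$$
vertices and weights less than $2q=2^{12r+1}$. The formula is satisfiable if and only if one of them has a proper assignment of span $2q$.

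**Conclusion.** For fixed $\ell\ge2^{13}$, take $r=\lfloor(\log\ell-1)/12\rfloor$. Then $2q\le\ell\le2^{25r}$. An $O^*(\ell^{\delta n})$ algorithm would decide the formula in time
$$O^*\big(2^{(1+25\delta r)n}\big)=O^*\big(2^{(76/r+1900\delta)N}\big).$$
If $\delta\le\gamma/7600$ and $r\ge304/\gamma$, the exponent is at most $\gamma N/2$, a contradiction. This proves the theorem for all $\ell$ above some constant $\ell_0$.

For $2\le\ell\le\ell_0$, the problem contains 3-colouring. Under ETH, 3-colouring has no $O(2^{\gamma'n})$ algorithm for some $\gamma'>0$ [5]. Decreasing $\delta$ so that $\ell_0^\delta<2^{\gamma'}$ covers these cases. $\square$
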